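\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathcal{C}}
\newcommand{\p}[1]{\medskip\noindent{\em #1.}}

\title[Efficient geodesics by counting surgeries]{Efficient geodesics in the complex of curves\\ by counting surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birman, Margalit, and Menasco proved that two vertices at distance at least three in the complex of curves of a closed surface are joined by an efficient geodesic, and by only finitely many. We give a short proof with the same bounds. Their analysis of dot graphs is replaced by one counting inequality, which involves only two consecutive curves of the geodesic.
\end{abstract}

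\maketitle

\section{Introduction}
\label{sec:intro}

Let $S$ be a closed, connected, orientable surface of genus $g\geq 2$. The complex of curves $\C(S)$ has a vertex for each isotopy class of essential simple closed curves in $S$, and two distinct vertices $u,u'$ span an edge when their geometric intersection number $i(u,u')$ is zero. We write $d$ for the edge-path distance.

Two vertices are typically joined by infinitely many geodesics, so in order to compute $d$ one looks for a finite family of preferred ones. The tight geodesics of Masur and Minsky \cite{MM} form such a family. Birman, Margalit, and Menasco \cite{BMM} found another, the efficient geodesics, and derived from it an algorithm that is practical for small distances. The purpose of this paper is to give a simpler proof of their main theorem.

\p{Efficient geodesics}
We recall the definitions from \cite{BMM}. All arcs are embedded. An arc $\gamma$ is in \emph{minimal position} with a simple closed curve $\alpha\subset S\setminus\partial\gamma$ if no simple closed curve homotopic to $\alpha$ in $S\setminus\partial\gamma$ meets $\gamma$ in fewer points.

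Given a geodesic $v_0,\dots,v_n$ with $n\geq 3$, represent $v_0,v_1,v_n$ by curves $\alpha_0,\alpha_1,\alpha_n$ that pairwise intersect minimally. Any two such triples differ by an isotopy of $S$. An arc $\gamma$ is a \emph{reference arc} if its interior avoids $\alpha_0\cup\alpha_n$ and it is in minimal position with $\alpha_1$; this notion goes back to Leasure \cite{L}. The geodesic is \emph{initially efficient} if every reference arc satisfies
\begin{equation}
\label{eq:efficient}
|\alpha_1\cap\gamma|\leq n-1.
\end{equation}
It is \emph{efficient} if its tails $v_k,\dots,v_n$ for $0\leq k\leq n-3$ and its reversed end $v_n,v_{n-1},v_{n-2},v_{n-3}$ are all initially efficient.

\begin{theorem}[{Birman--Margalit--Menasco \cite[Theorem 1.1]{BMM}}]
\label{T:main}
Let $v$ and $w$ be vertices of $\C(S)$ with $d(v,w)=n\geq 3$.
\begin{enumerate}
\item Some geodesic from $v$ to $w$ is efficient.
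\item One can explicitly compute a list of at most $n^{6g-6}$ vertices that contains the vertex $v_1$ of every initially efficient geodesic $v=v_0,\dots,v_n=w$.
\item Only finitely many geodesics from $v$ to $w$ are efficient.
\end{enumerate}
\end{theorem}

We use no result of \cite{BMM}. The only prerequisites are basic facts about curves and arcs on surfaces, as in \cite[Chapters 1 and 2]{FM}.

\p{Straight reference arcs}
Fix a hyperbolic metric on $S$. We call its geodesics \emph{straight}, and reserve the word ``geodesic'' for $\C(S)$. From now on $\alpha_j$ is the straight representative of $v_j$. These curves pairwise intersect minimally; in particular $\alpha_j\cap\alpha_{j+1}=\emptyset$. Since $n\geq3$, the curves $\alpha_0$ and $\alpha_n$ fill $S$, and so their complement is a union of open convex polygons. A \emph{test segment} is a straight segment in one of these polygons whose endpoints lie on none of the $\alpha_j$. It is automatically transverse to every $\alpha_j$.

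It suffices to verify \eqref{eq:efficient} for test segments. Indeed, let $\gamma$ be a reference arc. After trimming its ends slightly, we may assume that it lies in one open polygon. Let $\gamma'$ be the straight segment in this polygon with the same endpoints. Two arcs in an open disk with the same endpoints differ by a compactly supported isotopy fixing those endpoints (see \cite[Proposition 2.2]{FM}). An isotopy of this kind taking $\gamma'$ to $\gamma$ takes $\alpha_1$ to a curve that meets $\gamma$ in $|\alpha_1\cap\gamma'|$ points. Minimal position therefore gives $|\alpha_1\cap\gamma|\leq|\alpha_1\cap\gamma'|$. A small perturbation makes $\gamma'$ a test segment without changing $|\alpha_1\cap\gamma'|$.

\p{Finiteness}
Parts (2) and (3) of the theorem are the easy ones, and we prove them now by the argument of \cite{BMM}. Cutting $S$ along $\alpha_0$ gives a possibly disconnected surface $S'$, in which $\alpha_n$ is a union of disjoint essential arcs. Extend the set of their isotopy classes to a maximal system of disjoint, pairwise nonisotopic essential arcs $\gamma_1,\dots,\gamma_N$ in $S'$. We may draw the $\gamma_k$ disjoint from $\alpha_n$, and then as straight segments across the polygons. They cut $S'$ into hexagons. If there are $H$ of these, then $3H=2N$ and $H-N=2-2g$, so $N=6g-6$.

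The curve $\alpha_1$ lies in $S'$ and, being straight, forms no bigon with any $\gamma_k$. Hence each $\gamma_k$ is a reference arc, and $\alpha_1$ is a normal curve with respect to the hexagons. A normal curve is determined up to isotopy by its coordinates $|\alpha_1\cap\gamma_k|$, and for an initially efficient geodesic these lie in $\{0,\dots,n-1\}$. To compute the list in (2), run through the $n^{6g-6}$ possible vectors, draw the normal multicurve with those coordinates if there is one, and keep it if it is a single essential curve.

In an efficient geodesic, $v_{k+1}$ belongs to the list for the pair $(v_k,w)$ when $0\leq k\leq n-3$, and $v_{n-1}$ belongs to the list for $(w,v_{n-3})$. This proves (3).

\p{Discussion of the proof}
For part (1) we begin, as in \cite{BMM}, with a geodesic whose curves meet $\alpha_0$ and $\alpha_n$ as little as possible. Surgery on $\alpha_j$ along a test segment lowers its intersection with $\alpha_0\cup\alpha_n$. The difficulty is that the new curve may cross $\alpha_{j-1}$ or $\alpha_{j+1}$, which must then be surgered too, and so on along the geodesic.

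The proof in \cite{BMM} locates a compatible family of surgeries in the pattern formed by all the curves along the arc. The pattern is rearranged into sawtooth form and plotted as a dot graph. Three shapes in that graph, boxes and two kinds of hexagons, are shown to yield compatible surgeries when they are empty and unpierced, and a case analysis of innermost shapes then produces one.

Here we only count. Call a surgery of $\alpha_j$ \emph{good} if it can be continued compatibly as far as $\alpha_n$. Let $D_j$ be the number of gaps between consecutive points of $\alpha_j$ on the segment, minus the number of good surgeries of $\alpha_j$. It is nearly immediate that $D_{n-1}\leq0$ and that $D_1$ is the number of gaps of $\alpha_1$. By pairing off the gaps of two consecutive curves we show that
\[ D_j\leq D_{j+1}+1, \]
and \eqref{eq:efficient} follows. We need no normal form, dot graph, or innermost argument. A direct induction also replaces the lexicographic complexity used in \cite{BMM} to pass from initial efficiency to efficiency.

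\p{Comparison with earlier work}
The complexity that we minimize and the surgeries that we perform are those of \cite{BMM}. The surgeries are classical, and their results are examples of the bicorn curves of Przytycki and Sisto \cite{PS}. Our Lemma~\ref{L:linked} is a numerical form of two observations in the proof of \cite[Lemma 3.4]{BMM}: overlapping surgeries should turn toward opposite sides of the arc, and the choice between two surgeries can be used to discard a strand that is in the way. Chang \cite[Section 4]{C} uses related rules about blocking points to search for surgeries. What is new here is the quantity $D_j$ and the inequality it satisfies.

Later work has developed the dot graph method further. Jin and Menasco \cite{JM} use it to replace $n-1$ in \eqref{eq:efficient} by a bound that depends only on $g$, Chang \cite{C} studies the shapes of irreducible dot graphs, and Hovland and Vinal \cite{HV} treat the complex of nonseparating curves. We do not reprove those extensions. We know of no earlier proof of Theorem~\ref{T:main} that avoids dot graphs.

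\section{Existence of efficient geodesics}
\label{sec:existence}

This section contains the proof of Theorem~\ref{T:main}(1). We reduce initial efficiency to the counting inequality, prove that inequality in two stages, and then pass to efficient geodesics.

\subsection{Setup: good surgeries and the deficit}

Fix $v$ and $w$ with $d(v,w)=n\geq3$. For a vertex or essential curve $u$, put
\[ c(u)=i(v,u)+i(u,w). \]
This is a positive integer, because $d(v,w)\geq 3$. The \emph{complexity} of a geodesic $v=v_0,\dots,v_n=w$ is $c(v_1)+\dots+c(v_{n-1})$. We call a geodesic \emph{minimal} if it has the least complexity among all geodesics with the same endpoints.

\begin{proposition}
\label{P:initial}
Every minimal geodesic from $v$ to $w$ is initially efficient.
\end{proposition}

For the proof, fix a minimal geodesic, its straight representatives $\alpha_0,\dots,\alpha_n$, and a test segment $\gamma$.

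\p{Surgery}
Let $1\leq j\leq n-1$. A \emph{gap} of $\alpha_j$ is a closed subarc $I$ of $\gamma$ joining two points of $\alpha_j\cap\gamma$ that are consecutive on $\gamma$. Its endpoints divide $\alpha_j$ into two arcs $a$ and $a'$. The simple closed curves $a\cup I$ and $a'\cup I$ are the two \emph{surgeries} of $\alpha_j$ at $I$.

Both are essential, since a null-homotopic one would lift to two distinct straight segments in the hyperbolic plane with the same endpoints. As $I$ misses $\alpha_0\cup\alpha_n$, we have $c(a\cup I)+c(a'\cup I)\leq c(\alpha_j)$. Both terms on the left are positive, so
\begin{equation}
\label{eq:cheaper}
c(\beta)<c(\alpha_j)\quad\text{for every surgery $\beta$ of $\alpha_j$.}
\end{equation}

\p{Good surgeries}
A surgery $\beta$ of $\alpha_j$ is \emph{good} if there is a sequence
\[ \beta=\beta_j,\ \beta_{j+1},\ \dots,\ \beta_n=\alpha_n \]
in which each $\beta_k$ is either $\alpha_k$ or a surgery of $\alpha_k$, and $i(\beta_k,\beta_{k+1})=0$ for $j\leq k<n$. Let $q(I)\in\{0,1,2\}$ be the number of good surgeries at the gap $I$; the two surgeries are counted separately even if they are isotopic.

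\begin{lemma}
\label{L:short}
Let $I$ be a gap of $\alpha_j$, where $1\leq j\leq n-1$.
\begin{enumerate}
\item If $I$ misses $\alpha_{j+1}$, then $q(I)=2$.
\item If $I$ misses $\alpha_{j-1}$, then $q(I)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), both surgeries at $I$ are disjoint from $\alpha_{j+1}$, so we may take $\beta_k=\alpha_k$ for $k>j$. In case (2), both are disjoint from $\alpha_{j-1}$. If one were good, then $\alpha_0,\dots,\alpha_{j-1},\beta_j,\dots,\beta_n$ would lead from $v$ to $w$ in $n$ steps and so would represent a geodesic. By \eqref{eq:cheaper}, this contradicts minimality.
\end{proof}

\p{The deficit}
The \emph{deficit} of $\alpha_j$ is
\[ D_j=\sum_{I}\bigl(1-q(I)\bigr), \]
where $I$ ranges over the gaps of $\alpha_j$. If there are no gaps, then $D_j=0$.

\begin{proposition}
\label{P:deficit}
For $1\leq j\leq n-2$ we have $D_j\leq D_{j+1}+1$.
\end{proposition}

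\begin{proof}[Proof of Proposition~\ref{P:initial} from Proposition~\ref{P:deficit}]
Since $\gamma$ misses $\alpha_n$, Lemma~\ref{L:short}(1) gives $D_{n-1}\leq0$. Since $\gamma$ misses $\alpha_0$, Lemma~\ref{L:short}(2) shows that $D_1$ is the number of gaps of $\alpha_1$. Therefore
\[ |\alpha_1\cap\gamma|-1\ \leq\ D_1\ \leq\ D_{n-1}+(n-2)\ \leq\ n-2. \]
So \eqref{eq:efficient} holds for every test segment, and hence for every reference arc.
\end{proof}

It remains to prove Proposition~\ref{P:deficit}. Fix $j$ with $1\leq j\leq n-2$.

\subsection{Stage 1: Linked gaps}

A gap $I$ of $\alpha_j$ and a gap $J$ of $\alpha_{j+1}$ are \emph{linked} if each contains exactly one endpoint of the other. These two endpoints belong to the set $(I\cap\alpha_{j+1})\cup(J\cap\alpha_j)$, and we call the other points of this set \emph{obstacles}.

\begin{lemma}
\label{L:linked}
If a gap $I$ of $\alpha_j$ and a gap $J$ of $\alpha_{j+1}$ are linked and have $e$ obstacles, then $q(J)-q(I)\leq e$.
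\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,font=\small]
\draw[gray] (-.4,0)--(4.4,0) node[right,black] {$\gamma$};
\foreach \t in {0,2,3} \draw[thick] (\t,-.8)--(\t,.8);
\foreach \t in {1,4} \draw[thick,dashed] (\t,-.8)--(\t,.8);
\fill (1,0) circle (1.6pt) node[above left] {$y$};
\fill (2,0) circle (1.6pt) node[below right] {$x$};
\draw[fill=white] (2.92,-.08) rectangle (3.08,.08);
\node[right] at (2,.55) {$a^+$};
\node[left] at (1,-.55) {$b^-$};
\draw[|-|] (0,1.05)--(2,1.05) node[midway,above] {$I$};
\draw[|-|] (1,-1.05)--(4,-1.05) node[midway,below] {$J$};
\begin{scope}[xshift=6.6cm]
\draw[gray] (-.4,0)--(4.4,0);
\draw[thick,rounded corners] (0,.8)--(0,.12)--(2,.12)--(2,.8);
\draw[thick,dashed,rounded corners] (1,-.8)--(1,-.12)--(4,-.12)--(4,.8);
\node at (1,.5) {$a^+\cup I$};
\node at (2.6,-.5) {$b^-\cup J$};
\end{scope}
\end{tikzpicture}
\caption{\emph{Left:} linked gaps of $\alpha_j$ (solid) and $\alpha_{j+1}$ (dashed), with one obstacle (the square). \emph{Right:} an unspoiled pair, pushed apart. The directions of the two outer ends play no role.}
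\label{F:linked}
\end{figure}

\begin{proof}
Draw $\gamma$ horizontally, as in Figure~\ref{F:linked}. Let $x$ be the endpoint of $I$ that lies in $J$, and let $y$ be the endpoint of $J$ that lies in $I$. Of the two arcs into which $\partial I$ divides $\alpha_j$, let $a^+$ be the one leaving $x$ upward and $a^-$ the one leaving $x$ downward. In the same way, $\partial J$ divides $\alpha_{j+1}$ into arcs $b^+$ and $b^-$ leaving $y$ upward and downward. Match the surgeries at $I$ with those at $J$ in the two pairs
\[ (a^+\cup I,\ b^-\cup J)\qquad\text{and}\qquad(a^-\cup I,\ b^+\cup J). \]
An obstacle lies on exactly one of the four arcs $a^\pm,b^\pm$, and we say that it \emph{spoils} the pair using that arc. Thus at most $e$ pairs are spoiled.

Because $\alpha_j$ and $\alpha_{j+1}$ are disjoint, the two curves of an unspoiled pair meet only in the segment $I\cap J$ between $x$ and $y$. The first curve leaves $\gamma$ at $x$, the second leaves $\gamma$ at $y$, and they do so toward opposite sides. Pushing each slightly toward its own side near $I\cap J$ makes them disjoint. So in an unspoiled pair, if the surgery at $J$ is good, then the surgery at $I$ is good too. Hence $q(I)\geq q(J)-e$.
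\end{proof}

\subsection{Stage 2: Pairing off the gaps}

We now add up Lemmas~\ref{L:short} and~\ref{L:linked} along $\gamma$. The point is that each obstacle comes with a gap that makes up for it.

\begin{proof}[Proof of Proposition~\ref{P:deficit}]
Give each gap $I$ of $\alpha_j$ the \emph{score} $1-q(I)$, and each gap $J$ of $\alpha_{j+1}$ the score $q(J)-1$. Every score is at most $1$, and the scores add up to $D_j-D_{j+1}$.

Read the points of $(\alpha_j\cup\alpha_{j+1})\cap\gamma$ in order along $\gamma$, and break them into maximal runs $R_1,\dots,R_m$ of consecutive points on the same curve. The gaps of the two curves are of two kinds; see Figure~\ref{F:runs}. A \emph{short} gap joins neighboring points of one run. It misses the other curve, so its score is $-1$ by Lemma~\ref{L:short}. The others are the \emph{long} gaps $L_k$, for $1<k<m$, where $L_k$ joins the last point of $R_{k-1}$ to the first point of $R_{k+1}$.

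\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\draw[gray] (-.5,0)--(7.5,0) node[right,black] {$\gamma$};
\foreach \t in {0,3,4,5,7} \fill (\t,0) circle (2.4pt);
\foreach \t in {1,2,6} \draw[fill=white] (\t,0) circle (2.4pt);
\draw[|-|] (0,.4)--(3,.4) node[midway,above] {$L_2$};
\draw[|-|] (2,-.4)--(6,-.4) node[midway,below] {$L_3$};
\draw[|-|] (5,.4)--(7,.4) node[midway,above] {$L_4$};
\end{tikzpicture}
\caption{Five runs of points of $\alpha_j$ (black) and $\alpha_{j+1}$ (white). The linked gaps $L_2$ and $L_3$ have three obstacles, and there are three short gaps in $R_2$ and $R_3$ together.}
\label{F:runs}
\end{figure}

Consecutive long gaps $L_k$ and $L_{k+1}$ belong to different curves and are linked. Their obstacles are the points of $R_k$ other than the last and the points of $R_{k+1}$ other than the first. By Lemma~\ref{L:linked}, their two scores add up to at most
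\[ (|R_k|-1)+(|R_{k+1}|-1). \]
This is exactly the number of short gaps in $R_k$ and $R_{k+1}$. So the group consisting of $L_k$, $L_{k+1}$, and these short gaps has total score at most $0$.

Form such a group for each of the pairs $(L_2,L_3),(L_4,L_5),\dots$. No gap belongs to two groups. The gaps left over are short, apart from at most one long gap. The sum of all the scores is therefore at most $1$.
\end{proof}

\subsection{From initial efficiency to efficiency}

Parts (2) and (3) of Theorem~\ref{T:main} were proved in the introduction, so the following completes the proof.

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
We induct on $n$. Choose a minimal geodesic $v=v_0,\dots,v_n=w$. Its reverse is also minimal, so both are initially efficient by Proposition~\ref{P:initial}. For $n=3$ this is the definition of efficiency.

For $n>3$, use the inductive hypothesis to replace $v_1,\dots,v_n$ by an efficient geodesic from $v_1$ to $w$. The resulting geodesic from $v$ to $w$ is still initially efficient, since this property depends only on $v_0$, $v_1$, and $v_n$. All the other conditions for efficiency concern the new tail, and they hold by its choice.
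\end{proof}

\subsection{A better bound in a special case}

The same count recovers the refinement \cite[Proposition 3.7]{BMM}, which is useful for computations by hand.

\begin{proposition}
For a minimal geodesic of length $n\geq3$, the curve $\alpha_1$ meets each arc of $\alpha_n\setminus\alpha_0$ in at most $n-2$ points.
\end{proposition}

\begin{proof}
Such an arc is a side of a polygon, and its closure misses $\alpha_{n-1}$. A test segment $\gamma$ running close enough alongside it misses $\alpha_{n-1}$ and crosses every strand of $\alpha_1$ that meets the side. Lemma~\ref{L:short}(1) now gives $D_{n-2}\leq0$, so Proposition~\ref{P:deficit} gives $|\alpha_1\cap\gamma|-1\leq D_1\leq n-3$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BMM}
J.~Birman, D.~Margalit, and W.~Menasco,
\emph{Efficient geodesics and an effective algorithm for distance in the complex of curves},
Math. Ann. \textbf{366} (2016), 1253--1279. Statement numbers refer to arXiv:1408.4133.

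\bibitem{C}
H.~Chang,
\emph{Efficient geodesics in the curve complex and their dot graphs},
arXiv:2207.06386.

\bibitem{FM}
B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups},
Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{HV}
S.~Hovland and G.~Vinal,
\emph{The restriction of efficient geodesics to the nonseparating complex of curves},
Pacific J. Math. \textbf{330} (2024), 233--249.

\bibitem{JM}
X.~Jin and W.~Menasco,
\emph{Super efficiency of efficient geodesics in the complex of curves},
arXiv:2008.09665.

\bibitem{L}
J.~Leasure,
\emph{Geodesics in the complex of curves of a surface},
Ph.D. thesis, University of Texas at Austin, 2002.

\bibitem{MM}
H.~Masur and Y.~Minsky,
\emph{Geometry of the complex of curves II: Hierarchical structure},
Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem{PS}
P.~Przytycki and A.~Sisto,
\emph{A note on acylindrical hyperbolicity of mapping class groups},
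in Hyperbolic geometry and geometric group theory, Adv. Stud. Pure Math. 73, Math. Soc. Japan, 2017, 255--264.

\end{thebibliography}

\end{document}
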